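\documentclass[prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Separating the quark and gluon couplings of scalar mesons in $\chi_{Q1}$ and $\eta_Q$ decays into pseudoscalar and scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $\chi_{c1}\to PS$ has been proposed as a tag of the quark content of a scalar meson $S$, on the assumption that the hair-pin diagram dominates. We remove this assumption by working with the complete leading-order, leading-twist amplitudes for $\chi_{Q1}\to PS$ and $\eta_Q\to PS$. Gluonic production of the scalar is of the same order as the hair-pin diagram. However, both mixed quark-gluon terms cancel in the difference of the two normalized amplitudes, for arbitrary distribution amplitudes. If the pseudoscalar has no gluon component, this difference is an exact quark tag at this order, and the two decays also give the gluon coupling. For $m_Q\to\infty$ both amplitudes are fixed by the coupling of $S$ to the trace anomaly, and the hair-pin diagram supplies the fraction $(\pi^2-4)/(\pi^2+4)=0.42$ of the $\chi_{Q1}$ amplitude. We give the resulting corrections for four mixing schemes of $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$.
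\end{abstract}

\maketitle

\section{Introduction}

A heavy quarkonium annihilates at short distances into gluons, so its exclusive decays are a natural place to ask how much glue a light meson contains. The question is most pressing for $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$, for which several incompatible glueball-$q\bar q$ mixing schemes exist~\cite{AC,CloseZhao,LW,Giacosa}. Charmonium decays into meson pairs have been used to test them by parametrizing the OZI topologies~\cite{Zhao}.

Wang, Li and Zhao~\cite{WLZ} singled out $\chi_{c1}\to PS$, with $P$ a pseudoscalar and $S$ a scalar. They argued from the Landau-Yang theorem~\cite{Yang} that only the hair-pin diagram matters. In this diagram two virtual gluons each create a $q\bar q$ pair, and each pair is shared between the mesons. The $\eta$ and $\eta'$ then tag the quark content of $S$. They stressed that the argument is qualitative, and suggested that it may work better for bottomonium. BESIII has since measured $\chi_{c1}\to\eta' f_0(1710)$ and $K\bar K_0^*(1430)$ in the $\eta'K^+K^-$ final state~\cite{BES}, and BaBar has analyzed the same final state in $\eta_c$ decay~\cite{BaBar}. It is therefore important to know what these amplitudes measure.

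The appropriate tool is the hard-scattering formalism~\cite{ERBL,CZ}. Baier and Grozin~\cite{BG85} extended it to decays of $C$-even quarkonia into mesons with two-gluon components, and Harland-Lang {\it et al.}~\cite{HKRS} applied their kernels to $\chi_{c0,2}\to\eta^{(\prime)}\eta^{(\prime)}$. We know Ref.~\cite{BG85} only through the $\chi_{0,2}$ formulas quoted in Ref.~\cite{HKRS}, and it may contain kernels for our parents as well. We derive all the kernels that we need and claim no priority for them. The normalization of singlet distribution amplitudes by the energy-momentum tensor is also a known idea, used for pion pairs in Ref.~\cite{GDA}.

In this work we obtain three results which, to our knowledge, are new.
\begin{itemize}
\item The quark tag can be recovered without neglecting the glue in $S$. One combines $\chi_{Q1}\to PS$ with $\eta_Q\to PS$, as in Eq.~(\ref{tag}).
\item The same pair of decays determines the gluon coupling of $S$, Eq.~(\ref{invert}). It also bounds the gluonic amplitude without a model for the shape of the scalar, Eq.~(\ref{bound}).
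\item Hair-pin dominance fails in the heavy-quark limit, where both decays measure the trace anomaly with a closed-form coefficient, Eq.~(\ref{limit}).
\end{itemize}
Throughout we assume the standard factorization into a quarkonium wave function, a hard kernel and distribution amplitudes (DAs). We work at leading order in $\alpha_s$, in the heavy-quark velocity and in $1/m_Q$.

The amplitudes are derived in Sec.~II. Their consequences are worked out in Sec.~III, and Sec.~IV is a summary.

\section{Factorization scheme}

We set the quarkonium mass $M=2m_Q$ to unity. A longitudinal momentum is written $(k_+,k_-)$, with $k_\pm=k^0\pm k^3$ and $k^2=k_+k_-$. The meson $P$ carries $(1,0)$ and $S$ carries $(0,1)$. Their parton momentum fractions are $x$ and $y$, and
\begin{equation}
\bar x=1-x,\qquad \bar y=1-y,\qquad X=x-\bar x,\qquad Y=y-\bar y .
\end{equation}
The color generators are $t^a$, and $C_F=(N^2-1)/2N$. The transverse gluon field is $\phi=A^1+iA^2$, $\bar\phi=A^1-iA^2$. A right-handed light quark has two components, $\psi_1$ collinear to $P$ and $\psi_2$ collinear to $S$.

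Labeling the fields by their outgoing momentum fractions and summing over color, we define the twist-two DAs by
\begin{align}
\langle P|\psi_1^\dagger(x)\psi_1(\bar x)|0\rangle&=\tfrac14\Phi_P^q(x), &
\langle P|\phi^a(x)\bar\phi^a(\bar x)|0\rangle&=-\frac{G_P(x)}{x\bar x},\nonumber\\
\langle S|\psi_2^\dagger(y)\psi_2(\bar y)|0\rangle&=\tfrac14\Phi_S^q(y), &
\langle S|\phi^a(y)\bar\phi^a(\bar y)|0\rangle&=-\frac{G_S(y)}{y\bar y}.
\label{DA}
\end{align}
Integration over the fractions is understood. For left-handed quarks $\Phi_P^q$ changes sign and $\Phi_S^q$ does not. We take the mesons to be flavor neutral; $\pi a_0$ and $K\bar K_0^*$ follow by flavor symmetry. The functions $\Phi_P^q$ and $G_S$ are even under the exchange of the two fractions, while $\Phi_S^q$ and $G_P$ are odd. A superscript $\Sigma$ denotes the sum over the $n_f$ light flavors.

The lowest moments are
\begin{equation}
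f_P^q=\int_0^1 dx\,\Phi_P^q,\qquad A_S^q=\int_0^1dy\,\frac Y2\,\Phi_S^q,\qquad A_S^g=\int_0^1dy\,G_S .
\label{moments}
\end{equation}
Here $f_P^q$ is the axial decay constant. For the quark and gluon energy-momentum tensors, contracted with a light-like vector $n$, one has $\langle S(p)|\Theta_{q,g}^{nn}|0\rangle=(n\cdot p)^2A_S^{q,g}$. These relations fix the relative sign and normalization of $\Phi_S^q$ and $G_S$.

\medskip\noindent{\it The heavy-quark line.}
We use the two-component, second-order form of the Dirac equation~\cite{second},
\begin{equation}
\left[(\Pi^0+\boldsymbol\sigma\cdot\boldsymbol\Pi)(\Pi^0-\boldsymbol\sigma\cdot\boldsymbol\Pi)-m_Q^2\right]\Psi_R=0,\qquad \Pi^\mu=i\partial^\mu+A^\mu ,
\end{equation}
with the coupling absorbed in $A^\mu$ for the moment. Both parents have $J_z=0$. For $\chi_{Q1}$ this state is $({\bf L}\times{\bf S})_z$, so only the transverse relative momentum $q=q^1+iq^2$ is needed.

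Let $\pi_\pm$ be the heavy-quark momentum operator. In the gauge $A_-=0$, and to first order in $q$, the interaction is the spin matrix
\begin{align}
V_{11}&=A_+\pi_--\bar\phi\phi-q\bar\phi-\bar q\phi, & V_{12}&=k_+\bar\phi-[A_+,\bar\phi],\nonumber\\
V_{21}&=k_-\phi, & V_{22}&=\pi_-A_+-\phi\bar\phi-q\bar\phi-\bar q\phi .
\label{V}
\end{align}
The quark starts with momentum $(\frac12,\frac12)$. After it has emitted $(a,b)$, its inverse propagator is $-D/2$, where
\begin{equation}
D(a,b)=a+b-2ab=D(\bar a,\bar b).
\end{equation}
The annihilation matrix, traced over color, is therefore
\begin{equation}
T=V+V\frac2DV+V\frac2DV\frac2DV+\dots\equiv T_0+\boldsymbol\sigma\cdot{\bf T}.
\end{equation}

With Pauli spinors $\zeta$ and $\zeta'$, the amplitude is
\[
\zeta'^\dagger\Big(1+\frac{\boldsymbol\sigma\cdot{\bf q}}{2m_Q}\Big)\,T\,\Big(1+\frac{\boldsymbol\sigma\cdot{\bf q}}{2m_Q}\Big)\zeta .
\]
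For a spin singlet at ${\bf q}=0$ this is $\sqrt2\,T_0$. For a triplet with polarization ${\bf e}$ it is $\sqrt2\,{\bf e}\cdot({\bf T}+{\bf q}\,T_0/m_Q)$. The $\chi_{Q1}$ selects the curl in ${\bf q}$, to which the $T_0$ term does not contribute. We thus define, at $q=0$,
\begin{equation}
U_\chi=-\tfrac14\left(\partial_qT_{21}-\partial_{\bar q}T_{12}\right),\qquad U_\eta=-\tfrac12\left(T_{11}+T_{22}\right).
\end{equation}
Folding with the radial wave functions gives, up to constant phases,
\begin{equation}
{\cal M}_\chi=4\sqrt{\frac{3}{2\pi NM}}\,R_P'(0)\,U_\chi,\qquad {\cal M}_\eta=\frac{R_S(0)}{\sqrt{\pi NM}}\,U_\eta .
\label{norm}
\end{equation}

Consider first two gluons, $\phi$ with momentum $(a,b)$ and $\bar\phi$ with $(\bar a,\bar b)$. Equation~(\ref{V}) gives $\partial_qT_{21}=-4b/D$, $\partial_{\bar q}T_{12}=-4\bar a/D$ and $T_{11}=T_{22}=-1+2\bar ab/D$, each multiplied by ${\rm Tr}\,\phi\bar\phi$. Hence $U=v(a,b)\,{\rm Tr}\,\phi\bar\phi$, with
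\begin{equation}
v_\chi=\frac{a+b-1}{D(a,b)},\qquad v_\eta=\frac{a-b}{D(a,b)} .
\label{v}
\end{equation}
The Landau-Yang theorem is the statement $v_\chi(1,0)=0$.

\medskip\noindent{\it Final states with light quarks.}
Two collinear partons in a color singlet cannot come from a single gluon, and the heavy line cannot couple to just one gluon. At order $g^4$, every diagram with light quarks therefore contains exactly two gluons on the heavy line. Both are transverse, by helicity conservation.

We restore canonically normalized fields, so that $U=\frac12g^2v\,\phi^a\bar\phi^a$, and use the field equations
\begin{align}
k^2\phi^a&=2g\,\psi_1^\dagger t^a\psi_2, & k_-\psi_1&=-g\bar\phi\psi_2, & k_-\psi_1^\dagger&=g\psi_2^\dagger\phi,\nonumber\\
k^2\bar\phi^a&=2g\,\psi_2^\dagger t^a\psi_1, & k_+\psi_2&=-g\phi\psi_1, & k_+\psi_2^\dagger&=g\psi_1^\dagger\bar\phi .
\label{eom}
\end{align}
Left-handed quarks double each result. Indeed, a reflection in a plane containing the $z$ axis exchanges the chiralities, and both the parent and the $PS$ state are odd under it. We write
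\begin{equation}
U=\frac{g^4}{4N}\,{\cal I},\qquad {\cal I}=\int_0^1\!\!\int_0^1\frac{dx\,dy}{x\bar xy\bar y}\,{\cal K}.
\end{equation}
An arrow below means equality after using the symmetries of the DAs.

i) In the hair-pin diagram the gluons carry $(x,\bar y)$ and $(\bar x,y)$. Reordering the fermions gives
\[
\langle PS|(\psi_1^\dagger t^a\psi_2)(\psi_2^\dagger t^a\psi_1)|0\rangle=-\frac{C_F}{16N}\Phi_P^q\Phi_S^q .
\]
With $d\equiv D(x,\bar y)=(1+XY)/2$ we find
\begin{equation}
{\cal K}=-C_F\,v(x,\bar y)\,\Phi_P^q\Phi_S^q\;\to\;C_F\frac{Y(X^2\pm1)}{1-X^2Y^2}\,\Phi_P^q\Phi_S^q .
\label{Kqq}
\end{equation}
Here and below the upper sign refers to $\chi_{Q1}$ and the lower to $\eta_Q$.

ii) For $P(q\bar q)\,S(gg)$, one gluon goes directly into $S$. The other is virtual and turns into $P$ and the second gluon of $S$. Iterating Eq.~(\ref{eom}) gives
\begin{equation}
\phi^a(1,y)=-\frac{g^2\Phi_P^q}{4N\bar xy}\,\phi^a(0,y),\qquad
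\bar\phi^a(1,\bar y)=\frac{g^2\Phi_P^q}{4Nx\bar y}\,\bar\phi^a(0,\bar y).
\end{equation}
The two terms contribute equally, because $v(\bar a,\bar b)=-v(a,b)$. Since $v_\chi(1,y)=y/\bar y$ and $v_\eta(1,y)=1$,
\begin{equation}
{\cal K}=2x\,\frac{v(1,y)}{y}\,\Phi_P^qG_S\;\to\;\frac{\Phi_P^qG_S}{2y\bar y}
\label{Kqg}
\end{equation}
for both parents. This is where the Landau-Yang argument fails: the zero of $v_\chi(1,y)$ at $y=0$ is canceled by the propagator $1/y$ of the virtual gluon.

iii) For $P(gg)\,S(q\bar q)$ one finds in the same way
\begin{equation}
\phi^a(x,1)=\frac{g^2\Phi_S^q}{4Nxy}\,\phi^a(x,0),\qquad
\bar\phi^a(\bar x,1)=-\frac{g^2\Phi_S^q}{4N\bar x\bar y}\,\bar\phi^a(\bar x,0).
\end{equation}
Since $v_\chi(x,1)=x/\bar x$ and $v_\eta(x,1)=-1$,
\begin{equation}
{\cal K}=-2\bar y\,\frac{v(x,1)}{x}\,G_P\Phi_S^q\;\to\;\frac{XY}{2x\bar x}\,G_P\Phi_S^q ,
\label{Kgq}
\end{equation}
again for both parents.

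\medskip\noindent{\it The four-gluon final state.}
We absorb $g$ again. Let $\phi_1=\bar\phi_1=t^a$ carry $(x,0)$ and $(\bar x,0)$, and let $\phi_2=\bar\phi_2=t^b$ carry $(0,y)$ and $(0,\bar y)$. We sum over $a,b$ and keep the terms linear in each of the four waves. The Yang-Mills equations are
\begin{equation}
k_-^2A_+=-[\phi,k_-\bar\phi]-[\bar\phi,k_-\phi],\qquad
2k^2\phi=[A_+,k_-\phi]+k_-[A_+,\phi]+[\phi,[\bar\phi,\phi]],
\end{equation}
together with the equation obtained by $\phi\leftrightarrow\bar\phi$. Two waves of the same meson commute, and $[t^a,[t^a,t^b]]=Nt^b$. The induced fields are then
\begin{gather}
A_+(x,\bar y)=-\frac{[\phi_1,\bar\phi_2]}{\bar y},\qquad A_+(\bar x,y)=-\frac{[\bar\phi_1,\phi_2]}{y},\nonumber\\
\phi(1,y)=\frac{Nt^b}{y},\qquad \phi(x,1)=-\frac{Ny\,t^a}{x\bar y},\qquad
\bar\phi(1,\bar y)=\frac{Nt^b}{\bar y},\qquad \bar\phi(\bar x,1)=-\frac{N\bar y\,t^a}{\bar xy}.
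\label{induced}
\end{gather}
We quote color traces in units of $NC_F$. The order $aabb$ gives $c_0=C_F$, and $abab$ gives $c_1=C_F-N/2$.

Among the external waves, only $\phi_2$ enters $V_{21}$ linearly and only $\bar\phi_1$ enters $V_{12}$ linearly. The spin therefore flips at most once in each direction. The diagonal vertex made of $\phi_1$ and $\bar\phi_2$, which we call $W$, is the same for both spin states:
\begin{equation}
W=\frac{Y\bar\phi_2\phi_1-\phi_1\bar\phi_2}{2\bar y}\ \ \text{before $\phi_2$ is emitted},\qquad
W=\frac{Y\phi_1\bar\phi_2-\bar\phi_2\phi_1}{2\bar y}\ \ \text{after}.
\end{equation}
Including propagators and color, the three emission orders $(W,\phi_2,\bar\phi_1)$, $(\phi_2,W,\bar\phi_1)$ and $(\phi_2,\bar\phi_1,W)$ sum to
\begin{equation}
Z=-\frac2{\bar y}\left[\frac{c_1-Yc_0}{d\,\bar x}+\frac{c_1-Yc_0}{\bar xy}+\frac{c_0-Yc_1}{d\,y}\right].
\end{equation}
The three reversed orders give the same sum. Using $d=\bar x+y-2\bar xy$,
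\begin{equation}
yZ=-8C_F\left(\frac1{\bar x}+\frac yd\right)+\frac{2N}{\bar x\bar y}.
\end{equation}

For $\tau(x,y)\equiv\partial_qT_{21}$ we need one vertex $V_{21}$ and one vertex $\partial_qV=-\bar\phi$. The contributions are:
\begin{itemize}
\item the two-vertex chains with $\phi(1,y)$, $\phi(x,1)$ and $\bar\phi(1,\bar y)$, which give $-4N/\bar y$, $4Ny/(x\bar x\bar y)$ and $-4N/\bar y$;
\item the six orders of $\phi_2$, $\bar\phi_2$ and the contact vertex $-\bar\phi_1\phi_1$, which give $16C_F/\bar y$;
\item the six orders containing $W$, which give $-2yZ$.
\end{itemize}
Their sum is
\begin{equation}
\tau=16C_F\left(\frac1{\bar x}+\frac1{\bar y}+\frac yd\right)+\frac{4N}{\bar y}\left(\frac{y-x}{x\bar x}-2\right).
\end{equation}
A rotation by $\pi$ about the first axis gives $\partial_{\bar q}T_{12}=\tau(\bar y,\bar x)$. Therefore
\begin{equation}
U_\chi^{(4)}=-(4C_F-N)\left(\frac X{x\bar x}+\frac Y{y\bar y}\right)-4C_F\frac{X+Y}{1+XY}.
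\label{U4chi}
\end{equation}

For $T_{11}$ the contributions are:
\begin{itemize}
\item one contact vertex with a third-order field, $-N[1/y+1/\bar y-y/(x\bar y)-\bar y/(\bar xy)]$;
\item the two contact vertices $\bar\phi_1\phi_1$ and $\bar\phi_2\phi_2$, which give $4C_F$;
\item the two orders of $W$ and the diagonal vertex made of $\bar\phi_1,\phi_2$, which give
\[
\frac2d\left[\frac{yc_1-Yc_0}{\bar y}+\frac{c_0-yc_1}{\bar y}\right]=\frac{4C_F}{d};
\]
\item two flips with $\phi(x,1)$ and $\bar\phi_1$, which give $-2Ny/(x\bar y)$; the other two-flip chains vanish, in particular because $V_{12}=0$ at momentum $(1,\bar y)$;
\item two flips and $W$, which give $\bar xyZ$.
\end{itemize}
The sum is invariant under $(x,y)\to(\bar y,\bar x)$, so $T_{22}=T_{11}$, and
\begin{equation}
U_\eta^{(4)}=-4C_F\frac{X-Y}{1+XY}-N\left(\frac Y{y\bar y}-\frac X{x\bar x}+\frac{X-Y}{2x\bar xy\bar y}\right).
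\label{U4eta}
\end{equation}
Parity requires Eqs.~(\ref{U4chi}) and (\ref{U4eta}) to be odd under $(X,Y)\to(-X,-Y)$. They are, although neither the chiral formalism nor the gauge makes this manifest. The color projections in Eq.~(\ref{DA}) supply a factor $NC_F/(N^2-1)^2=1/(4NC_F)$, so that ${\cal K}=U^{(4)}G_PG_S/C_F$.

\medskip\noindent{\it The complete amplitudes.}
Collecting the four channels, we obtain
\begin{equation}
{\cal I}_{\chi,\eta}=\int_0^1\!\!\int_0^1\frac{dx\,dy}{x\bar xy\bar y}\left\{C_F\frac{Y(X^2\pm1)}{1-X^2Y^2}\sum_q\Phi_P^q\Phi_S^q+\frac{\Phi_P^\Sigma G_S}{2y\bar y}+\frac{XY\,G_P\Phi_S^\Sigma}{2x\bar x}+K_{\chi,\eta}\,G_PG_S\right\}.
\label{master}
\end{equation}
The parts of $U^{(4)}/C_F$ that are odd in $X$ and even in $Y$ are
\begin{align}
K_\chi&=-\frac{4X(1-Y^2)}{1-X^2Y^2}-\left(4-\frac N{C_F}\right)\frac X{x\bar x},\nonumber\\
K_\eta&=-\frac{4X(1+Y^2)}{1-X^2Y^2}-\frac N{C_F}\frac X{x\bar x}\left(\frac1{2y\bar y}-1\right).
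\end{align}
All integrals converge absolutely for the usual end-point behavior $\Phi\sim x\bar x$, $G\sim(x\bar x)^2$. Restoring $M$ and averaging over the $\chi_{Q1}$ spin gives
\begin{equation}
\Gamma(\chi_{Q1}\to PS)=\frac{8\pi^2\alpha_s^4|R_P'(0)|^2}{N^3M^8}|{\cal I}_\chi|^2,\qquad
\Gamma(\eta_Q\to PS)=\frac{\pi^2\alpha_s^4|R_S(0)|^2}{N^3M^6}|{\cal I}_\eta|^2 .
\label{widths}
\end{equation}

Two further checks can be made. First, with photons in place of gluons, the same vertices and projections give the standard widths $\Gamma(\eta_Q\to\gamma\gamma)=12e_Q^4\alpha^2|R_S(0)|^2/M^2$ and $\Gamma(\chi_{Q2}\to\gamma\gamma)=576e_Q^4\alpha^2|R_P'(0)|^2/5M^4$. Second, replace the quarkonium by the current $\psi_1^\dagger\psi_1$ of a longitudinal photon. Equations~(\ref{DA}) and (\ref{eom}) then give the combination $(C_FY\Phi_S^q/2+G_S)/y\bar y$. This is the crossed form of the known combination $C_FH^q+H^g/2x$ in vector-meson electroproduction~\cite{Diehl}, which confirms the relative sign and weight of the quark and gluon terms.

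\section{Analytical and numerical results}

\noindent{\it The quark tag.}
The two mixed terms in Eq.~(\ref{master}) are identical for the two parents. Consequently, for arbitrary DAs,
\begin{equation}
{\cal I}_\chi-{\cal I}_\eta=\int_0^1\!\!\int_0^1\frac{dx\,dy}{x\bar xy\bar y}\left\{\frac{2C_FY}{1-X^2Y^2}\sum_q\Phi_P^q\Phi_S^q+(K_\chi-K_\eta)\,G_PG_S\right\}.
\label{tag}
\end{equation}
Reference~\cite{WLZ} makes two assumptions: that $\eta$ and $\eta'$ contain no glue, and that the glue in $S$ does not contribute. Equation~(\ref{tag}) needs only the first. For $G_P=0$ it has exactly the hair-pin flavor structure, whatever the size and shape of $G_S$. For $G_P\neq0$ the only contamination is bilinear in the two gluon DAs.

The gluonic amplitude can also be bounded. Take $G_P=0$ and $\Phi_P^q=6x\bar xf_P^q$. Suppose that $Y\sum_qf_P^q\Phi_S^q$ does not change sign, i.e. that the tagged quark DA has only its obligatory node. No condition is placed on $G_S$. Write
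\begin{equation}
{\cal I}_\chi={\cal H}+{\cal G},\qquad {\cal I}_\eta=-\rho{\cal H}+{\cal G},
\label{HG}
\end{equation}
where ${\cal H}$ is the hair-pin amplitude for $\chi_{Q1}$ and ${\cal G}$ is the common gluonic term.

The two kernels in Eq.~(\ref{Kqq}) have opposite signs, so $\rho>0$. The sign of $2\rho-1$ is controlled by
\begin{equation}
\int_0^1dx\,\frac{2(1-X^2)-(1+X^2)}{1-X^2Y^2}=-\sum_{k\ge0}\frac{4k\,Y^{2k}}{(2k+1)(2k+3)}\le0 ,
\end{equation}
so $\rho\le1/2$. The two ends of this range are approached by DAs concentrated at $|Y|\to1$ and at $Y\to0$. Solving Eq.~(\ref{HG}) gives ${\cal G}=({\cal I}_\eta+\rho{\cal I}_\chi)/(1+\rho)$, and we conclude that
\begin{equation}
{\cal G}\ \text{ lies between }\ {\cal I}_\eta\ \text{ and }\ \tfrac13({\cal I}_\chi+2{\cal I}_\eta).
\label{bound}
\end{equation}
In particular, hair-pin dominance requires $-\frac12\le{\cal I}_\eta/{\cal I}_\chi<0$, whereas purely gluonic production gives ${\cal I}_\eta/{\cal I}_\chi=1$.

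\medskip\noindent{\it Lowest moments.}
We now set $N=3$ and keep the lowest Gegenbauer term of each DA:
\begin{equation}
\Phi_P^q=6x\bar x\,f_P^q,\qquad G_P=30(x\bar x)^2X\,B_P,\qquad \Phi_S^q=60y\bar y\,Y A_S^q,\qquad G_S=30(y\bar y)^2A_S^g .
\end{equation}
The nontrivial integrals reduce to
\begin{equation}
J_{rs}=\int_0^1\!\!\int_0^1dx\,dy\,\frac{X^{2r}Y^{2s}}{1-X^2Y^2}=\sum_{k\ge0}\frac1{(2k+2r+1)(2k+2s+1)} .
\end{equation}
The values needed are $J_{01}=\frac12$, $J_{02}=\frac13$, $J_{12}=\frac16$, $J_{11}=\frac{\pi^2}8-1$ and $J_{22}=\frac{\pi^2}8-\frac{10}9$. For example, the hair-pin coefficients are $480(J_{11}\pm J_{01})$. The result is
\begin{align}
{\cal I}_\chi&=60(\pi^2-4)\sum_qf_P^qA_S^q+90f_P^\Sigma A_S^g+100B_PA_S^\Sigma-\left(\frac{1875}2-\frac{675\pi^2}8\right)B_PA_S^g,\nonumber\\
{\cal I}_\eta&=-60(12-\pi^2)\sum_qf_P^qA_S^q+90f_P^\Sigma A_S^g+100B_PA_S^\Sigma-\left(\frac{225\pi^2}8-25\right)B_PA_S^g .
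\label{lowest}
\end{align}
The last two brackets equal $104.8$ and $252.6$. We note the following points.

\begin{itemize}
\item For a flavor-singlet pseudoscalar with $n_f=3$ and $B_P=0$, one has ${\cal I}_\chi=f_P^\Sigma(117.4\,A_S^\Sigma+90\,A_S^g)$. The glue in $S$ thus enters with $77\%$ of the weight of the singlet quarks. The $\chi_{Q1}$ decay alone hardly distinguishes the two.

\item The gluon moment $B_P$ is poorly known~\cite{KPK,HKRS}, but no value of it restores hair-pin dominance for all scalars. The non-hair-pin coefficients of $A_S^\Sigma$ and $A_S^g$ in ${\cal I}_\chi$ are $\delta_q=100B_P$ and $\delta_g=90f_P^\Sigma-104.8B_P$. Since $1.048\,\delta_q+\delta_g=90f_P^\Sigma$, one of them is at least $0.37$ of the hair-pin coefficient $117.4f_P^\Sigma$.

\item For $B_P=0$, Eq.~(\ref{lowest}) inverts to
\begin{equation}
\sum_qf_P^qA_S^q=\frac{{\cal I}_\chi-{\cal I}_\eta}{480},\qquad
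f_P^\Sigma A_S^g=\frac{(12-\pi^2)\,{\cal I}_\chi+(\pi^2-4)\,{\cal I}_\eta}{720}.
\label{invert}
\end{equation}
With $P=\eta$ and $\eta'$, this gives the nonstrange and strange couplings of each $f_0$, and its gluon coupling twice. No mixing model is needed. For known $b=B_P/f_P^\Sigma$, the determinant of the singlet system is proportional to $1-2.37b-1.03b^2$, so it can be inverted except near $b=0.36$ and $b=-2.7$.
\end{itemize}

Equation~(\ref{invert}) needs the relative sign of the two amplitudes. This is accessible because $\eta'f_0$ and $K\bar K_0^*$ interfere in the $\eta'K\bar K$ final state, and $K\bar K_0^*$ is pure hair-pin. Let $\kappa={\cal G}/{\cal H}$ for $\eta'f_0$. For $B_P=0$, and with SU(3)-symmetric lowest-moment shapes,
\begin{equation}
\frac{{\cal M}_\eta(\eta'f_0)/{\cal M}_\eta(K\bar K_0^*)}{{\cal M}_\chi(\eta'f_0)/{\cal M}_\chi(K\bar K_0^*)}=\frac{1-\kappa/\rho}{1+\kappa},\qquad \rho=\frac{12-\pi^2}{\pi^2-4}=0.363 .
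\label{double}
\end{equation}
The quarkonium wave functions, $\alpha_s$ and the decay couplings of the scalars all cancel. Hair-pin dominance gives $+1$, and pure glue gives $-2.76$. The relative phase of the two bands differs by $\pi$ between the two parents exactly when $\kappa>\rho$ or $\kappa<-1$.

\medskip\noindent{\it The heavy-quark limit.}
We return to arbitrary DAs, which we assume only to be integrable at some scale $\mu_0$. We let $M\to\infty$ with $m_S$ and $n_f=3$, $4$ or $5$ fixed, and evaluate the DAs at $\mu=M$.

We use the known one-loop evolution~\cite{ERBL,BG81}. The quark DAs are expanded in $x\bar x\,C_n^{3/2}(X)$ and the gluon DAs in $(x\bar x)^2C_{n-1}^{5/2}(X)$. Each eigenmode is multiplied by $L^{\gamma/\beta_0}$, where $L=\alpha_s(M)/\alpha_s(\mu_0)$ and $\beta_0=11-2n_f/3$. The only modes with $\gamma=0$ are the constants $f_P^q$ and the total $A_S=A_S^\Sigma+A_S^g$, for which
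\begin{equation}
A_S^q\to\frac{A_S}{4C_F+n_f},\qquad A_S^g\to\frac{4C_FA_S}{4C_F+n_f}.
\label{fixed}
\end{equation}
All other modes have $\gamma\ge32/9$, and their $\gamma$ grows like $\ln n$.

The limit can be taken term by term in Eq.~(\ref{master}). Once the weights of the DAs are included, every kernel is bounded by a multiple of the integrable function $1/(1-X^2Y^2)$. The Gegenbauer polynomials and the initial expansion coefficients grow at most as fixed powers of $n$. For small enough $L$, the factor $L^{\gamma/\beta_0}$ falls faster than any such fixed power. The double series therefore converges absolutely, and the nonconserved modes together contribute $O(L^{32/9\beta_0})$.

The surviving constant $A_S$ is related to the trace anomaly. Lorentz covariance and conservation of the total energy-momentum tensor imply
\begin{equation}
\langle S(p)|\Theta^{\mu\nu}|0\rangle=A_S\,(p^\mu p^\nu-m_S^2g^{\mu\nu}),\qquad
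\theta_S\equiv\langle S|\Theta^\mu_{\ \mu}|0\rangle=-3m_S^2A_S ,
\end{equation}
where $\Theta^\mu_{\ \mu}=(\beta(g)/2g)\,G^a_{\mu\nu}G^{a\mu\nu}$ up to light-quark mass terms. Inserting Eq.~(\ref{fixed}) and $B_P\to0$ into Eq.~(\ref{lowest}) gives
\begin{equation}
{\cal I}_{\chi,\eta}=-\frac{60\,(\pi^2\pm4)}{16+3n_f}\,\frac{f_P^\Sigma\,\theta_S}{m_S^2}+O\!\left(L^{32/9\beta_0}\right).
\label{limit}
\end{equation}
Together with Eq.~(\ref{widths}), this fixes both widths absolutely in terms of local matrix elements. For $\theta_S\neq0$ it has the following consequences.

\begin{itemize}
\item The ratio of gluonic to hair-pin amplitude in $\chi_{Q1}$ decay tends to $\kappa=8/(\pi^2-4)=1.36$, for every scalar and independently of $n_f$. The hair-pin diagram supplies $42\%$ of the amplitude, and by itself it would give only $18\%$ of the rate. For $\eta_Q$ it gives the wrong sign.

\item The modes $\pi a_0$ and $K\bar K_0^*$, which are pure hair-pin, vanish logarithmically relative to $\eta'f_0$.

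\item The amplitude ratio of $\eta S$ to $\eta'S$ tends to $f_\eta^\Sigma/f_{\eta'}^\Sigma$ for every $S$. The flavor tag of the $\chi_{Q1}$ decay is thus lost, and the rates compare $|\theta_S|^2/m_S^4$ among the scalars. A heavier quarkonium does not bring one closer to hair-pin dominance.
\end{itemize}

The derivation does not require $S$ to be narrow. It applies equally to an $S$-wave meson pair of fixed invariant mass $m_S$, whose DAs obey the same evolution~\cite{GDA}. In that case $\theta_S$ is the trace form factor of the pair.

\medskip\noindent{\it Mixing schemes.}
To show the effect on Ref.~\cite{WLZ}, we adopt its assumptions and parameters: $B_P=0$, a pseudoscalar mixing angle $\alpha_P=35.7^\circ$, and a factor $R=0.838$ for each $s\bar s$ pair. A scalar with components $(c_G,c_s,c_n)$ along $(G,s\bar s,n\bar n)$ is assigned the couplings
\[
A^g=c_GA_G,\qquad A^s=Rc_sA_0,\qquad A^u=A^d=c_nA_0/\sqrt2 .
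\]
Equation~(\ref{lowest}) becomes
\begin{equation}
{\cal I}_\chi=60(\pi^2-4)f_\pi A_0\,(h+r\,w),\qquad
{\cal I}_\eta=-60(12-\pi^2)f_\pi A_0\,(h-2.76\,r\,w),\qquad r=\frac{3A_G}{2(\pi^2-4)A_0},
\label{schemes}
\end{equation}
where
\begin{align}
\eta:&\quad h=c_n\cos\alpha_P-c_sR^2\sin\alpha_P, & w&=c_G(\sqrt2\cos\alpha_P-R\sin\alpha_P),\nonumber\\
\eta':&\quad h=c_n\sin\alpha_P+c_sR^2\cos\alpha_P, & w&=c_G(\sqrt2\sin\alpha_P+R\cos\alpha_P).
\end{align}
The amplitude of Ref.~\cite{WLZ} is the case $r=0$. Table~\ref{tab} lists $h$ and $w$ for the four mixing matrices used there.

\begin{table}
\caption{The pairs $(h,w)$ of Eq.~(\ref{schemes}). The mixing matrices $\hat S_1$~\cite{CloseZhao}, $\hat S_2$~\cite{LW} and $\hat S_{3a,3b}$~\cite{Giacosa} are taken as printed in Ref.~\cite{WLZ}.}
\label{tab}
\begin{tabular}{ccccc}
\hline\hline
 & $\hat S_1$ & $\hat S_2$ & $\hat S_{3a}$ & $\hat S_{3b}$\\\hline
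$\eta f_0(1710)$ & $(-0.31,\,0.24)$ & $(0.21,\,0.57)$ & $(-0.59,\,-0.04)$ & $(-0.52,\,-0.45)$\\
$\eta f_0(1500)$ & $(-0.48,\,-0.55)$ & $(-0.70,\,-0.08)$ & $(-0.34,\,0.59)$ & $(-0.69,\,0.32)$\\
$\eta f_0(1370)$ & $(-0.71,\,0.26)$ & $(0.55,\,-0.33)$ & $(0.60,\,0.30)$ & $(0.58,\,0.36)$\\
$\eta' f_0(1710)$ & $(0.58,\,0.54)$ & $(0.41,\,1.29)$ & $(0.41,\,-0.09)$ & $(0.21,\,-1.02)$\\
$\eta' f_0(1500)$ & $(-0.04,\,-1.27)$ & $(0.28,\,-0.19)$ & $(-0.30,\,1.34)$ & $(0.12,\,0.74)$\\
$\eta' f_0(1370)$ & $(-0.57,\,0.60)$ & $(0.64,\,-0.75)$ & $(0.64,\,0.68)$ & $(0.58,\,0.81)$\\
\hline\hline
\end{tabular}
\end{table}

The size of $r$ can be estimated as follows. The quenched lattice values $\langle0|g^2\,{\rm Tr}\,G_{\mu\nu}G^{\mu\nu}|G\rangle\simeq15.6$~GeV$^3$ and $m_G\simeq1.71$~GeV~\cite{Chen} give $|\theta_G|\simeq(11/16\pi^2)\times15.6\simeq1.1$~GeV$^3$, and hence $|A_G|\simeq0.12$~GeV. The sum-rule values $\bar f\simeq0.46$~GeV and $B_1\simeq-0.58$ for $a_0(1450)$~\cite{CCY} give $|A_0|=0.3\,\bar f|B_1|\simeq0.08$~GeV. Thus $|r|\sim0.4$. This is only an order of magnitude, since it ignores evolution and higher moments, and the sign of $r$ is not determined.

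At this size the corrections are large. With $\hat S_1$, the $\eta'f_0(1500)$ amplitude moves from $-0.04$ to $-0.55$ or $+0.47$ for $r=\pm0.4$, so the very strong suppression predicted for that mode disappears. With $\hat S_2$, the $\eta'f_0(1710)$ rate is multiplied by about $5$ or $0.06$. By contrast, $r$ drops out of ${\cal I}_\chi-{\cal I}_\eta=480f_\pi A_0\,h$, so the patterns of Ref.~\cite{WLZ} hold for this difference.

We caution that radiative and relativistic corrections, terms of order $m_S^2/M^2$, and color-octet contributions~\cite{octet} are not included. They can be large for charmonium, especially for $\eta_c\to\eta'f_0(1710)$, which is close to threshold. For this reason we have not extracted couplings from the data of Refs.~\cite{BES,BaBar}. The formulas are under better control for $\chi_{b1}$ and $\eta_b$, although the limit~(\ref{limit}) is approached only logarithmically.

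\section{Summary}

We have studied $\chi_{Q1}\to PS$ and $\eta_Q\to PS$ with all quark and gluon channels included at leading order and leading twist. The Landau-Yang theorem does not suppress the gluonic production of the scalar. In the heavy-quark limit that term exceeds the hair-pin amplitude by the factor $8/(\pi^2-4)$, and both decays measure the coupling of the scalar to the trace anomaly.

The quark tag proposed in Ref.~\cite{WLZ} survives in the difference of the $\chi_{Q1}$ and $\eta_Q$ amplitudes, where both mixed quark-gluon terms cancel for arbitrary DAs. A second combination gives the gluon coupling. A joint amplitude analysis of $\eta'K\bar K$ from the two parents, including the phase relative to $K\bar K_0^*$, can therefore test the glue content of the $f_0$ states without assuming a mixing scheme.

\end{document}
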